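\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newcommand{\Om}{\Omega}
\newcommand{\bO}{\overline\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\curl}{curl}

\title{A short proof of global existence and boundedness for the
three-dimensional Keller--Segel(--Navier)--Stokes system with saturated sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the chemotactic sensitivity tensor decays like $(1+n)^{-\alpha}$ with $\alpha>1/3$. We give short proofs that the three-dimensional Keller--Segel--Navier--Stokes system has a global weak solution, and that its Stokes version has a global bounded classical solution. For the first result we truncate the nonlinearities pointwise, with the convection term in rotational form. This preserves the energy estimates and makes global solvability of the approximate problems immediate. For the second we use Duhamel's formula on a time window adapted to the size of the velocity. Only standard linear theory and the Aubin--Lions lemma are quoted.
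\end{abstract}

\section{Introduction}

Let $\Om\subset\mathbb R^3$ be a bounded domain with smooth boundary, let $\kappa\in\mathbb R$ and let $\phi\in W^{1,\infty}(\Om)$. We consider
\begin{equation}\label{sys}
\left\{\begin{aligned}
&n_t+u\cdot\nabla n=\Delta n-\nabla\cdot(nS(x,n,c)\nabla c),\\
&c_t+u\cdot\nabla c=\Delta c-c+n,\\
&u_t+\kappa(u\cdot\nabla)u+\nabla P=\Delta u+n\nabla\phi,\qquad\nabla\cdot u=0,\\
&(\nabla n-nS\nabla c)\cdot\nu=\nabla c\cdot\nu=0,\quad u=0\quad\text{on }\partial\Om,
\end{aligned}\right.
\end{equation}
with initial data $(n_0,c_0,u_0)$, where $n_0,c_0\ge0$. Throughout,
\begin{equation}\label{S}
S\in C^2(\bO\times[0,\infty)^2;\mathbb R^{3\times3}),\qquad
|S(x,n,c)|\le C_S(1+n)^{-\alpha},\qquad\alpha>\tfrac13 .
\end{equation}
We write $\|\cdot\|_r$ for the norm of $L^r(\Om)$, $\cP$ for the Helmholtz projection, and $A=A_r$ for the Stokes operator in $L^r_\sigma(\Om)$. We fix any $\gamma\in(\frac34,1)$.

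A \emph{global weak solution} is a triple $n,c,u\in L^1_{loc}([0,\infty);W^{1,1}(\Om))$ with $n,c\ge0$, $\nabla\cdot u=0$ and $u|_{\partial\Om}=0$, such that $nu$, $cu$, $u\otimes u$ and $nS\nabla c$ lie in $L^1_{loc}(\bO\times[0,\infty))$ and
\begin{equation}\label{weak}
\begin{aligned}
-\iint n\psi_t-\int n_0\psi(0)&=\iint(-\nabla n+nS\nabla c+nu)\cdot\nabla\psi,\\
-\iint c\psi_t-\int c_0\psi(0)&=\iint(-\nabla c+cu)\cdot\nabla\psi+\iint(n-c)\psi,\\
-\iint u\cdot\Psi_t-\int u_0\cdot\Psi(0)&=\iint(-\nabla u+\kappa\,u\otimes u):\nabla\Psi+\iint n\nabla\phi\cdot\Psi
\end{aligned}
\end{equation}
for all $\psi,\Psi\in C_c^\infty(\bO\times[0,\infty))$ with $\nabla\cdot\Psi=0$ and $\Psi|_{\partial\Om}=0$. This is \cite[Definition 2.1]{Z}, with the evident misprints in the sign of $n\nabla\phi$ and in the conditions on $\Psi$ corrected. As usual, $P$ is recovered as a distribution from the last identity.

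\begin{theorem}\label{A}
For all $\kappa\in\mathbb R$ and $(n_0,c_0,u_0)\in L^1(\Om)\times L^2(\Om)\times L^2_\sigma(\Om)$ with $n_0,c_0\ge0$, problem \eqref{sys} has a global weak solution.
\end{theorem}

\begin{theorem}\label{B}
Let $\kappa=0$ and $(n_0,c_0,u_0)\in C(\bO)\times W^{1,\infty}(\Om)\times D(A_6^\gamma)$ with $n_0,c_0\ge0$. Then \eqref{sys} has a global classical solution with $n,c\ge0$,
\[
n,c,u\in C(\bO\times[0,\infty))\cap C^{2,1}(\bO\times(0,\infty)),\qquad
P-n\phi\in C^{1,0}(\bO\times(0,\infty)),
\]
and
\[
\sup_{t>0}\big(\|n(t)\|_\infty+\|c(t)\|_{W^{1,\infty}}+\|u(t)\|_{W^{1,\infty}}\big)<\infty .
\]
\end{theorem}

If $\phi\in C^1(\bO)$, then $P\in C^{1,0}$. If $\phi$ is only Lipschitz, the third equation holds wherever $\nabla\phi$ exists. One cannot ask for more, since $u\in C^{2,1}$ and $P\in C^{1,0}$ force $n\nabla\phi$ to be continuous.

These statements contain the two main results of Zheng \cite[Theorems 1.1 and 1.2]{Z}. There the data are more regular, and the second theorem assumes that $S$ is the scalar $C_S(1+n)^{-\alpha}$.

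\subsection*{Previous results}

The exponent $1/3$ is critical for blow-up already without fluid (Horstmann and Winkler \cite{HW}). For $\kappa\ne0$, Liu and Wang \cite{LW} found weak solutions for $\alpha\ge3/7$, and Wang \cite{Wa} found very weak solutions for $\alpha>1/3$. Weak solutions for all $\alpha>1/3$ are due to Zheng \cite{Z} and Ke and Zheng \cite{KZ}, and to Black \cite{Bl}, who also allows nonlinear diffusion.

For $\kappa=0$, Wang and Xiang \cite{WX} proved boundedness for $\alpha>1/2$. Zheng \cite{Z} and Winkler \cite{W1} reached $\alpha>1/3$ for scalar $S$ by maximal Sobolev regularity. The shortest earlier route to boundedness that I know is Winkler's conditional estimate of $\|\nabla c\|_\infty$ by a power of $\sup_t\|n\|_p$ \cite[Theorem 1.2]{W2}, which he applied to subcritical sensitivities in \cite{W3}. Le \cite{Le} recently treated the variant with an elliptic signal equation.

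\subsection*{What is new}

The contribution is the proofs. The extra generality in the statements is a by-product.

\begin{enumerate}
\item \emph{The approximation.} The scheme of \cite{Z} combines a Yosida approximation of the velocity, a cut-off of $S$ at the boundary and a regularization of the density. Its global solvability takes a separate bootstrap through higher norms of $n$, $u$ and $c$ (all of Section 4 there). We use the single map $\xi\mapsto\xi/(1+\eps|\xi|)$. Applied to $\curl u\times u$, it turns convection into a bounded force that is still orthogonal to $u$. Global solvability then takes one paragraph. Theorem \ref{A} needs no boundary cut-off, no bootstrap and no Schauder theory.

\item \emph{The limit.} The factor $nS$ converges strongly in $L^2$, so weak convergence of $\nabla c$ suffices. The second-order estimates for $c$ and the case distinctions in $\alpha$ made in \cite{Z} are not needed.

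\item \emph{The gradient bound.} The conditional estimate of \cite{W2} is derived from bounds on fractional powers of the Neumann Laplacian and an interpolation with several parameters. We prove the estimate we need by one application of Duhamel's formula on a short window (Step 3 of Section \ref{secB}). Maximal Sobolev regularity is not used.
\end{enumerate}

Several ideas are borrowed. The coupling of $\int n^{2\alpha}$ with $\int c^2$ comes from the earlier work on weak solutions \cite{LW,Wa,Z}. The plan of bounding $\|n\|_p$ and $\|\nabla c\|_\infty$ by powers of each other is Winkler's \cite{W2,W3}, and Step 2 of Section \ref{secB} follows \cite{W2}. The rotational form of convection, pointwise truncation and absorption on short time intervals are classical devices.

Sections \ref{secT} and \ref{secI} serve both theorems. Sections \ref{secA} and \ref{secB} are independent of each other.

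\section{The truncated problem}\label{secT}

\subsection*{Linear facts}

For a vector field $F$, we let $\nabla\cdot F$ denote the functional $\psi\mapsto-\int F\cdot\nabla\psi$ on $H^1(\Om)$. With this convention, the equation $v_t=\Delta v-\nabla\cdot F+g$ includes the boundary condition $(\nabla v-F)\cdot\nu=0$.

The Neumann heat kernel $K(t,x,y)$ is symmetric and has integral $1$ in $y$. For $0<t\le1$ it satisfies $K+t^{1/2}|\nabla_xK|\le Ct^{-3/2}e^{-|x-y|^2/(Ct)}$; see \cite{EI,Mo}. Hence, for $0<t\le1$ and $1\le q\le\infty$,
\begin{equation}\label{heat}
\begin{gathered}
\|e^{t\Delta}f\|_\infty+t^{\frac12}\|\nabla e^{t\Delta}f\|_\infty\le Ct^{-\frac3{2q}}\|f\|_q,\qquad
\|e^{t\Delta}\nabla\cdot F\|_\infty\le Ct^{-\frac12-\frac3{2q}}\|F\|_q,\\
\|e^{t\Delta}f\|_{W^{1,\infty}}\le C\|f\|_{W^{1,\infty}} .
\end{gathered}
\end{equation}
For the last bound, write $\nabla e^{t\Delta}f(x)=\int\nabla_xK(t,x,y)(f(y)-f(x))\,dy$.

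For $1<r<\infty$ and $0\le\beta<1$, the Stokes semigroup satisfies $\|A^\beta e^{-tA}\cP f\|_r\le Ct^{-\beta}e^{-\lambda t}\|f\|_r$ with some $\lambda>0$. Also, $D(A_r^\beta)\hookrightarrow C^j(\bO)$ if $2\beta-3/r>j$; see \cite{Gi} and \cite[\S\S1.4, 1.6]{He}. In particular $D(A_6^\gamma)\hookrightarrow C^1(\bO)$. By Duhamel's formula, the solution of $u_t+Au=\cP h$, $u(0)=u_0$, satisfies
\begin{align}
\|A^\gamma u(t)\|_6&\le C\|A^\gamma u_0\|_6+C\min\{t,1\}^{1-\gamma}\sup_{[0,t]}\|h\|_6,\label{st1}\\
\|u(t)\|_\infty&\le C\|A^\gamma u_0\|_6+C_r\sup_{[0,t]}\|h\|_r\qquad(r>\tfrac32).\label{st2}
\end{align}

For square integrable $F$, $g$, $h$ and initial data, Duhamel's formulas give the unique variational solutions of these linear problems. They lie in $C([0,T];L^2)\cap L^2(0,T;H^1)$ and have square integrable time derivatives in the dual space (see e.g.\ \cite[Ch.~III]{Te}). So the Stokes equation may be tested with $u$, and the heat equation with any Lipschitz function of $v$, and the usual chain rule holds.

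\subsection*{Truncation}

For $\eps\ge0$ and $\xi\in\mathbb R^3$ put
\[
[\xi]_\eps=\frac{\xi}{1+\eps|\xi|}.
\]
This map is Lipschitz, $[\xi]_\eps$ is parallel to $\xi$, and $|[\xi]_\eps|\le\min\{|\xi|,1/\eps\}$. Extend $S$ to negative $n,c$ as $S(x,n_+,c_+)$, and consider
\begin{equation}\label{trunc}
\left\{\begin{aligned}
n_t&=\Delta n-\nabla\cdot F,& F&=nu+[nS\nabla c]_\eps,\\
c_t&=\Delta c+g,& g&=n-c-u\cdot\nabla c,\\
u_t&=-Au+\cP h,\qquad& h&=[n\nabla\phi]_\eps-[\kappa\curl u\times u]_\eps .
\end{aligned}\right.
\end{equation}
For $\eps=0$ this is \eqref{sys}, because
\begin{equation}\label{lamb}
(u\cdot\nabla)u=\curl u\times u+\tfrac12\nabla|u|^2 .
\end{equation}
Let $Y=L^\infty(\Om)\times W^{1,\infty}(\Om)\times D(A_6^\gamma)$.

\begin{lemma}\label{exist}
Let $\eps\ge0$ and $z_0=(n_0,c_0,u_0)\in Y$ with $n_0,c_0\ge0$. Then \eqref{trunc} has a variational solution $z=(n,c,u)$ on an interval $[0,T_*)$. It is locally bounded in $Y$, and it is unbounded in $Y$ if $T_*<\infty$. It satisfies $n,c\ge0$ and $\int n(t)=\int n_0$. If $\eps>0$, then $T_*=\infty$.
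\end{lemma}

\begin{proof}
The map $z\mapsto(F,g,h)$ from $Y$ to $L^\infty$ is Lipschitz on bounded sets. By \eqref{heat} and \eqref{st1}, the solution of the three linear problems with given $F,g,h$ has $Y$-norm at most
\[
C_0\|z_0\|_Y+C\tau^{1-\gamma}\sup_{[0,\tau]}\|(F,g,h)\|_\infty\qquad\text{on }[0,\tau],\ \tau\le1 .
\]
So Duhamel's formulas define a contraction, in the norm $\sup_t\|\cdot\|_Y$, of the complete set
\[
\{z\in C([0,\tau];L^2):\ \textstyle\sup_t\|z(t)\|_Y\le C_0\|z_0\|_Y+1\},
\]
for some $\tau>0$ depending only on a bound for $\|z_0\|_Y$. Iteration gives the solution and the statement about $T_*<\infty$.

On compact subintervals of $[0,T_*)$ we have $|F|\le C|n|$. Testing the first equation with $m=\min\{n,0\}$ gives $\frac12\frac d{dt}\|m\|_2^2+\|\nabla m\|_2^2\le C\|m\|_2\|\nabla m\|_2$, so $m=0$ by Gronwall's lemma. For $m=\min\{c,0\}$ we then have $\int gm=\int nm-\int m^2\le0$, so testing the second equation gives $c\ge0$. Testing the first equation with $1$ gives conservation of mass.

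Now let $\eps>0$. Then $|h|\le2/\eps$, so $u$ is bounded in $D(A_6^\gamma)$ on $[0,T_*)$ by \eqref{st1}. Therefore $\|F\|_\infty+\|g\|_\infty\le C(1+y)$, where $y=\|n\|_\infty+\|c\|_{W^{1,\infty}}$. On any interval $I=[t_0,t_1]\subset[0,T_*)$ of length at most $\tau\le1$, \eqref{heat} gives
\[
\sup_Iy\le Cy(t_0)+C\tau^{1/2}\big(1+\sup_Iy\big),
\]
with $C$ independent of $I$ and $\tau$. Fix $\tau$ with $C\tau^{1/2}\le\frac12$. Then $\sup_Iy\le2Cy(t_0)+1$, so $y$ cannot become unbounded in finite time.
\end{proof}

\section{Two inequalities for the density}\label{secI}

For a solution from Lemma \ref{exist}, put
\[
w=1+n,\qquad D_q=\int w^{q-2}|\nabla w|^2 .
\]
Then $\|w\|_1$ is constant in time, and $|nS|\le C_Sw^{1-\alpha}$.

\begin{lemma}\label{ineq}
Let $q>\frac13$, $q\ne1$ and $1<s\le3q$. For almost every $t$,
\begin{gather}
\frac2{q(q-1)}\frac d{dt}\int w^q+D_q\le C_S^2\int w^{q-2\alpha}|\nabla c|^2,\label{test}\\
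\|w\|_s^{(q-\frac13)\frac s{s-1}}\le C(1+D_q),\label{gn}
\end{gather}
where $C$ depends only on $\Om$, $q$, $s$ and a bound for $\|n_0\|_1$.
\end{lemma}

\begin{proof}
Test the first equation with $w^{q-1}/(q-1)$. The transport term $\int nw^{q-2}\nabla n\cdot u$ vanishes, because $nw^{q-2}\nabla n$ is a gradient. The taxis term is at most
\[
C_S\int w^{q-1-\alpha}|\nabla w||\nabla c|\le\tfrac12D_q+\tfrac12C_S^2\int w^{q-2\alpha}|\nabla c|^2 .
\]
This proves \eqref{test}.

Sobolev's inequality $\|f\|_6\le C(\|\nabla f\|_2+\|f\|_\rho)$ holds for every $\rho>0$. (For $\rho<2$, interpolate $\|f\|_2$ between $\|f\|_\rho$ and $\|f\|_6$ and absorb.) Taking $f=w^{q/2}$ and $\rho=2/q$ gives $\|w\|_{3q}^q\le C(1+D_q)$. By H\"older's inequality, $\|w\|_s\le\|w\|_1^{1-b}\|w\|_{3q}^b$ with $b=(1-\frac1s)/(1-\frac1{3q})$. Raising this to the power $q/b$ gives \eqref{gn}.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{secA}

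Condition \eqref{S} persists when $\alpha$ is decreased, so we may assume $\frac13<\alpha<\frac12$. For a sequence $\eps\searrow0$, choose data in $Y$ with nonnegative first two components that converge to $(n_0,c_0,u_0)$ in $L^1\times L^2\times L^2$. Let $(n_\eps,c_\eps,u_\eps)$ be the global solutions from Lemma \ref{exist}. Fix $T>0$ and put $Q=\Om\times(0,T)$. Constants may depend on $T$ but not on $\eps$. We omit the index $\eps$ in Steps 1 and 2.

\medskip\noindent\textbf{Step 1: energy.}
Put
\[
s=\frac2{2-\alpha}\in\Big(\frac65,\frac43\Big),\qquad k=4-\frac2{3\alpha}>2,\qquad X=\int_0^T(1+D_{2\alpha})\,dt<\infty .
\]
For $q=2\alpha$, the power in \eqref{gn} is $k$ for the $L^s$ norm, and it is $8\alpha-\frac43>\frac43$ for the $L^{4/3}$ norm. Hence
\begin{equation}\label{wb}
\int_0^T\|w\|_s^k\,dt+\iint_Qw^{4/3}\le CX .
\end{equation}
Test the second equation with $c$ and the third with $u$. Since $[\kappa\curl u\times u]_\eps\cdot u=0$ pointwise,
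\[
\frac12\frac d{dt}\big(\|c\|_2^2+\|u\|_2^2\big)+\|c\|_{H^1}^2+\|\nabla u\|_2^2\le C\|n\|_{6/5}\big(\|c\|_6+\|u\|_6\big).
\]
By the inequalities of Sobolev and Young, and then by \eqref{wb},
\[
E:=\sup_{[0,T]}\big(\|c\|_2^2+\|u\|_2^2\big)+\iint_Q\big(|\nabla c|^2+|\nabla u|^2\big)\le C+C\int_0^T\|w\|_s^2\,dt\le C+CX^{2/k}.
\]
On the other hand, integrate \eqref{test} with $q=2\alpha$. Since $0\le\int w^{2\alpha}\le\int w\le C$, we get $X\le C+CE$. As $2/k<1$, it follows that $X+E\le C$.

\medskip\noindent\textbf{Step 2: the fluxes.}
Since $1-\alpha<\frac23$, \eqref{wb} shows that
\begin{equation}\label{above2}
w^{1-\alpha},\text{ and hence }nS,\text{ is bounded in }L^\mu(Q),\qquad\mu=\frac4{3(1-\alpha)}>2 .
\end{equation}
Also, $u$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;L^6)\subset L^{10/3}(Q)$. We claim that, for some $\sigma\in(1,\frac43]$,
\begin{equation}\label{flux}
\nabla n=w^{1-\alpha}\cdot w^{\alpha-1}\nabla w,\quad nS\nabla c,\quad\curl u\times u,\quad n,\quad nu
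\qquad\text{are bounded in }L^\sigma(Q).
\end{equation}
Each of the first three is the product of a factor bounded in $L^2(Q)$ and a factor bounded in $L^\mu(Q)$ or $L^{10/3}(Q)$. The bound for $n$ is contained in \eqref{wb}. For $nu$, apply H\"older's inequality to $n\in L^k(0,T;L^s)$ and $u\in L^2(0,T;L^6)$, noting that $\frac1k+\frac12<1$ and $\frac1s+\frac16<1$.\footnote{Different exponents in space and time matter here. The exponent $\frac{10(3\alpha+1)}{9(\alpha+2)}$ obtained for $nu$ in \cite[Lemma 5.1]{Z} exceeds $1$ only for $\alpha>\frac8{21}$.}

\medskip\noindent\textbf{Step 3: the limit.}
We use the Aubin--Lions lemma in the form of \cite[Corollary 4]{Si}. Let $B_0\subset B\subset B_1$ be Banach spaces with the first embedding compact, and let $1\le r<\infty$. Then a family bounded in $L^r(0,T;B_0)$, with time derivatives bounded in $L^1(0,T;B_1)$, is relatively compact in $L^r(0,T;B)$.

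By Steps 1 and 2, the three gradients and $F,g,h$ are bounded in $L^1(Q)$. Since $H^3\subset W^{1,\infty}$, the derivatives $\partial_tn_\eps$ and $\partial_tc_\eps$ are bounded in $L^1(0,T;(H^3)^*)$, and $\partial_tu_\eps$ is bounded in $L^1(0,T;(H^3\cap H^1_0\cap L^2_\sigma)^*)$. So along a diagonal subsequence, for every $T$,
\[
n_\eps\to n\ \text{ in }L^\sigma(Q),\qquad c_\eps\to c,\quad u_\eps\to u\ \text{ in }L^2(Q),
\]
all three converge almost everywhere, and their gradients converge weakly in the same spaces. In particular $n,c\ge0$ and $u\in L^2(0,T;H_0^1\cap L^2_\sigma)$.

By Vitali's theorem, \eqref{above2} gives $n_\eps S(x,n_\eps,c_\eps)\to nS(x,n,c)$ in $L^2(Q)$, and \eqref{flux} gives $n_\eps u_\eps\to nu$ in $L^1(Q)$. Clearly $c_\eps u_\eps\to cu$ in $L^1(Q)$. Multiplying strongly and weakly convergent sequences in $L^2(Q)$, we obtain
\[
n_\eps S(x,n_\eps,c_\eps)\nabla c_\eps\rightharpoonup nS(x,n,c)\nabla c,\qquad
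\curl u_\eps\times u_\eps\rightharpoonup\curl u\times u\qquad\text{in }L^1(Q).
\]
The three truncation errors tend to $0$ in $L^1(Q)$ by \eqref{flux}, because
\[
|\xi-[\xi]_\eps|=|\xi|\,\frac{\eps|\xi|}{1+\eps|\xi|}\le\eps^{\sigma-1}|\xi|^\sigma .
\]
We may therefore pass to the limit in every term of the weak form of \eqref{trunc}. Finally, \eqref{lamb} gives $\int(\curl u\times u)\cdot\Psi=-\int u\otimes u:\nabla\Psi$ for solenoidal $u\in H_0^1$ and solenoidal $\Psi$. This yields \eqref{weak}.\qed

\section{Proof of Theorem \ref{B}}\label{secB}

Take the solution from Lemma \ref{exist} with $\eps=\kappa=0$. Fix $p\ge6$ so large that $p>2\alpha+1$ and
\begin{equation}\label{p}
\theta\Big(2+\frac3p\Big)<\alpha+\frac13,\qquad\text{where }\theta=\frac{p+3}{3(p-1)}\in\Big(\frac13,1\Big).
\end{equation}
This is possible because the left side tends to $\frac23$ as $p\to\infty$, and $\alpha>\frac13$. For $T<T_*$ define the finite numbers
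\[
N=1+\sup_{[0,T]}\|w\|_p,\qquad G=1+\sup_{[0,T]}\|\nabla c\|_\infty,\qquad R=N^\theta .
\]
The positive constants $a$ and $C$ below do not depend on $T$.

\medskip\noindent\textbf{Step 1: $N^{\alpha+1/3}\le CG$.}
Use Lemma \ref{ineq} with $q=s=p$. Since $(p-\frac13)\frac p{p-1}\ge p+\frac23$, we get
\[
\frac d{dt}\|w\|_p^p+a\|w\|_p^{p+2/3}\le CG^2N^{p-2\alpha}\qquad\text{on }(0,T).
\]
So $\|w\|_p$ decreases whenever $a\|w\|_p^{p+2/3}$ exceeds the right side. As $G,N\ge1$, this gives $N^{p+2/3}\le CG^2N^{p-2\alpha}$, which is the claim.

\medskip\noindent\textbf{Step 2: $\|u\|_\infty+\|c\|_p\le CR$ on $[0,T]$.}
Define $r\in(\frac32,2]$ by $\frac1r=\frac23-\frac1p$. Then $\|n\|_r\le\|n\|_1^{1-\theta}\|n\|_p^\theta\le CR$, and \eqref{st2} gives the bound for $u$.

Test the second equation with $c^{p-1}$. The transport term vanishes, and Sobolev's inequality for $c^{p/2}$ gives
\[
\frac1p\frac d{dt}\|c\|_p^p+a\|c\|_{3p}^p\le\int nc^{p-1}\le\|n\|_{3/2}\|c\|_{3(p-1)}^{p-1}\le CR\,\|c\|_{3p}^{p-1}.
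\]
By Young's inequality, $\frac d{dt}\|c\|_p^p+a\|c\|_p^p\le CR^p$ with new constants. Hence $\|c\|_p\le CR$.

\medskip\noindent\textbf{Step 3: $G\le CR^{2+3/p}$.}
Let $\tau\in(0,1]$, $t\le T$ and $t_0=(t-\tau)_+$. Then
\[
\nabla c(t)=\nabla e^{(t-t_0)\Delta}c(t_0)+\int_{t_0}^t\nabla e^{(t-t')\Delta}\big(n-c-u\cdot\nabla c\big)(t')\,dt' .
\]
By \eqref{heat}, the first term is bounded by $C\|c_0\|_{W^{1,\infty}}$ if $t\le\tau$, and by $C\tau^{-\frac12-\frac3{2p}}R$ otherwise. In the integral we have $\|u\cdot\nabla c\|_\infty\le CRG$, and $\|n-c\|_p\le N+CR\le CR^3$ because $3\theta>1$. So \eqref{heat} gives
\[
G\le C_1\Big(\tau^{-\frac12-\frac3{2p}}R+\tau^{\frac12-\frac3{2p}}R^3+\tau^{\frac12}RG\Big),
\]
with $C_1\ge1$ independent of $\tau$ and $T$. Choose $\tau^{1/2}=1/(2C_1R)$. The last term becomes $G/2$, and the other two become constant multiples of $R^{2+3/p}$.

\medskip\noindent\textbf{Step 4: boundedness.}
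Steps 1 and 3 give
\[
N^{\alpha+\frac13}\le CG\le CN^{\theta(2+\frac3p)} .
\]
By \eqref{p}, $N\le C$, and hence $G\le C$. So on $[0,T_*)$, $c$ is bounded in $W^{1,\infty}$, and $u$ is bounded in $D(A_6^\gamma)\subset W^{1,\infty}$ by \eqref{st1}. Consequently $F=nu+nS\nabla c$ is bounded in $L^p$. Since $p>3$, Duhamel's formula on $[(t-1)_+,t]$ and \eqref{heat} give
\[
\|n(t)\|_\infty\le C\big(\|n_0\|_\infty+\sup\|n\|_p+\sup\|F\|_p\big)\le C .
\]
Thus the solution is bounded in $Y$. So $T_*=\infty$, and the bound in Theorem \ref{B} holds.

\medskip\noindent\textbf{Step 5: the solution is classical.}
As $t\to0$, the Duhamel integrals tend to zero uniformly, and the semigroup terms tend uniformly to the continuous initial data. It remains to treat $t>0$.

Let $\cH^j$ be the class of functions that lie, on each compact subcylinder of $\bO\times(0,\infty)$, in $C^{j+\delta,(j+\delta)/2}$ for some $\delta\in(0,1)$. We use two standard linear facts, localized by a cut-off in time.
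\begin{itemize}
\item[(i)] Let $v$ be a bounded variational solution of $v_t=\Delta v-\nabla\cdot F+g$ with $F,g$ bounded. Then $v\in\cH^0$. If $F\in\cH^0$, then $v\in\cH^1$. If $F\in\cH^1$ and $g\in\cH^0$, then $v\in\cH^2$, and the equation and boundary condition hold pointwise. See \cite[Ch.~VI]{L2}, \cite{L1} and \cite[Theorem IV.5.3]{LSU}.
\item[(ii)] Let $u_t+Au=\cP f$ with $f$ bounded locally in $t>0$. Then $u\in\cH^0$. If $f\in\cH^0$, then $u\in C^{2,1}$ and $u_t+\nabla\Pi=\Delta u+f$ on $\bO\times(0,\infty)$ for some $\Pi\in C^{1,0}$. This is time regularity for analytic semigroups \cite[\S3.5]{He} together with Schauder's estimate for the stationary Stokes problem \cite[Ch.~IV]{Ga}.
\end{itemize}
These give $n,u\in\cH^0$ and $c\in\cH^1$. Hence $F,g\in\cH^0$, so $n\in\cH^1$ and $c\in\cH^2$. Now $nS\nabla c\in\cH^1$ and $\nabla\cdot(nu)=u\cdot\nabla n\in\cH^0$, so $n\in\cH^2$.

Finally, $n\nabla\phi=\nabla(n\phi)-\phi\nabla n$. Thus $\cP(n\nabla\phi)=\cP f$ with $f=-\phi\nabla n\in\cH^0$. By (ii), $u\in C^{2,1}$, and the third equation of \eqref{sys} holds with $P=\Pi+n\phi$.\qed

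\end{document}
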